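\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Sums of two nilpotent Lie algebras]
{A sum of two nilpotent Lie algebras has only three-dimensional simple sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Kegel asked in 1963 whether a Lie ring which is the sum of two nilpotent subrings must be solvable \cite{Ke}, and Kostrikin \cite{Ko} revived the problem for finite-dimensional algebras over a field. For these, the answer is positive in characteristic zero (Goto \cite{G}), in characteristic $p>5$ (Zusmanovich \cite{Z1}), and more generally for $p>2$ (Panyukov \cite{P1}). For $p=2$ it is negative: Petravchuk \cite{Pe} found a five-dimensional counterexample. It has remained unknown what other counterexamples exist. In this note we find all the semisimple ones, and determine the nonsolvable part of an arbitrary one modulo its Frattini ideal.

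All algebras and modules are finite-dimensional over an algebraically closed field $K$ of characteristic $p>0$. We write $O_m$ for the algebra of truncated polynomials in $m\ge0$ variables, and $W_m=\Der O_m$. For $p=2$, let $S$ be the simple Lie algebra with basis $x_1,x_2,x_3$ and multiplication $[x_i,x_j]=x_k$. Whenever $i,j,k$ occur together in such a formula, $\{i,j,k\}=\{1,2,3\}$. Petravchuk's algebra is $\Der S$.

\begin{theorem}\hfill
\begin{enumerate}
\item A nonzero semisimple Lie algebra $L$ is a sum of two nilpotent subalgebras if and only if $p=2$ and, up to isomorphism,
\begin{equation}\label{main}
\bigoplus_{j=1}^r S\otimes O_{m_j}\subseteq L\subseteq
\mathfrak D=\bigoplus_{j=1}^r\bigl(\Der S\otimes O_{m_j}+1\otimes D_j\bigr),
\qquad L+D=\mathfrak D .
\end{equation}
Here each $D_j$ is a subalgebra of $W_{m_j}$ consisting of nilpotent derivations, and $D=\bigoplus_j 1\otimes D_j$.
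\item Let $L$ be any sum of two nilpotent subalgebras, $R$ its solvable radical, and $P$ the last term of its derived series. Then $P\cap R$ lies in the Frattini ideal of $L$, and so is nilpotent. The quotient $P/(P\cap R)$ is a direct sum of algebras of the form $S\otimes O_m$.
\end{enumerate}
\end{theorem}

Thus, modulo its Frattini ideal, a nonsolvable sum of two nilpotent subalgebras is a subdirect sum of a solvable algebra and one of the algebras (\ref{main}). By a section we mean a quotient of a subalgebra.

\begin{corollary}
Let $L\ne0$ be a sum of two nilpotent subalgebras. Then $L\ne[L,L]$. If $L$ has a simple section, then $p=2$ and this section is isomorphic to $S$. If $L$ is semisimple with simple socle, then $L\simeq\Der S$.
\end{corollary}

In \cite[\S2]{Z2}, Zusmanovich observed that Petravchuk's example can be tensored with a commutative algebra and extended by nilpotent derivations. The decomposition of $\mathfrak D$ used below is taken from there. He asked about examples in higher dimensions, and specifically (Question 3) whether the $2$-envelope of the simple Zassenhaus algebra $W_1'(n)$, of dimension $2^n-1$, is a sum of two nilpotent subalgebras. By the Corollary, it is so only for $n=2$, when $W_1'(n)\simeq S$.

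The proof in \cite{Z1} depends on Weisfeiler's description \cite{W} of simple Lie algebras with a solvable maximal subalgebra, which excludes small characteristics, and the simple Lie algebras of characteristic $2$ are not classified. We use no classification results for simple algebras. Instead, we show that one summand acts with an open orbit on a sum of root spaces of the other, which forces the corresponding roots to be linearly independent. For odd $p$ this gives a short new proof of the theorems of \cite{Z1} and \cite{P1}. At the end of the note we take up the converse problem raised in \cite{Z1}, and show that every solvable algebra embeds in a sum of two nilpotent ones.

We begin with some standard facts about restricted algebras \cite[Chapter 2]{SF}. The $p$-closure $L_p$ of a linear Lie algebra $L$ is spanned by the iterated $p$-th powers of a basis. So $L=A+B$ implies $L_p=A_p+B_p$, and $A_p$ is nilpotent if $A$ is. For an ideal $J$ of a restricted algebra $L$, the closure $J_p$ is a restricted ideal and $[J_p,L]\subseteq J$. The semisimple elements of a nilpotent restricted algebra $N$ form a central torus $T_N$, which contains the semisimple part of every element of $N$. For a torus $T$ acting on $V$, we denote by $V^T$ the zero weight space.

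In Lemmas \ref{zero}--\ref{normal} all modules are restricted, and $L=A+B$ is a restricted algebra with restricted nilpotent subalgebras $A$ and $B$. Two simple observations will be used throughout. First, a subalgebra $M$ containing $A$ equals $A+(M\cap B)$. Second, if $T$ is a subspace of a torus in $L$, then the subalgebra generated by $[T,L]$ is an ideal, because it is normalized by $L^T$ and $L=L^T+[T,L]$.

\begin{lemma}\label{zero}
If $V$ is an irreducible $L$-module with $V^{T_A}\ne0$ and $V^{T_B}\ne0$, then $LV=0$. Consequently, $L$ acts nilpotently on every module annihilated by $T_A$ and $T_B$.
\end{lemma}

\begin{proof}
The algebra $A$ acts on $V^{T_A}$ by nilpotent operators, so by Engel's theorem $Av=0$ for some $v\ne0$. The same argument for $B$ and $V^*$ gives $BV\ne V$. By the Poincar\'e--Birkhoff--Witt theorem, the augmentation ideal of $U(L)$ equals $BU(L)+U(L)A$. Since $V=U(L)v$, we get $LV\subseteq BV$. So the submodule $LV$ is proper, and hence zero. For the second claim, apply the first to the composition factors.
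\end{proof}

\begin{lemma}\label{orbit}
Let $N$ be a nilpotent restricted algebra, and $V$ an $N$-module such that $Nv=V$ for some $v\in V$. Then
\begin{enumerate}
\item the weights of $T_N$ in $V$ are linearly independent (in particular, nonzero);
\item a semisimple operator $\tau$ on $V$ commuting with $N$ is scalar on each weight space.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $V=\bigoplus V_i$ into the nonzero common eigenspaces of $T_N$ and $\tau$ (for (i), take $\tau=0$). Let $\lambda_i$ be the weight of $T_N$ on $V_i$, and write $v=\sum v_i$. Each $V_i$ is a submodule, so $Nv_i=V_i$ and $v_i\ne0$. Given arbitrary scalars $c_i$, choose $x\in N$ with $xv=\sum c_iv_i$. Then $xv_i=c_iv_i$, so the semisimple part $x_s\in T_N$ satisfies $\lambda_i(x_s)=c_i$ for all $i$. Hence the $\lambda_i$ are linearly independent. In particular they are pairwise distinct, and both claims follow.
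\end{proof}

\begin{lemma}\label{nil}
If $B$ acts nilpotently on $L$, then $L$ is solvable.
\end{lemma}

\begin{proof}
By induction on the dimension, it is enough to find a nonzero solvable ideal $J$ in $L\ne0$, and then pass to $L/J_p$. Let $C\supseteq B$ be maximal among the subalgebras acting nilpotently on $L$. We may assume that $C\ne L$. By Engel's theorem, the normalizer $N$ of $C$ is larger than $C$. It is restricted, and $N=C+(N\cap A)$.

The ideal $C$ of $N$ annihilates the composition factors of the $N$-module $L$. So, by the maximality of $C$, the algebra $N\cap A$ cannot act nilpotently on $L$. Therefore it contains an element $t\in T_A$ with $\ad t\ne0$. Now $[t,L]=[t,B]\subseteq C$, so $[t,L]$ generates a nonzero ideal lying in the nilpotent algebra $C$.
\end{proof}

The next lemma is the main step. We identify a Lie algebra with zero center with its algebra of inner derivations. An element $t$ is toral if $t^p=t$.

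\begin{lemma}\label{tori}
Let $I$ be a nonabelian minimal ideal of $L$, and suppose that $L$ is a restricted subalgebra of $\Der I$. Then $p=2$ and, after interchanging $A$ and $B$ if necessary,
\begin{enumerate}
\item $T_B=Ks$ for a nonzero toral element $s\in A+I_p$;
\item $t+s$ is nilpotent for every nonzero toral element $t\in T_A$;
\item $\dim T_A=2$ and $I^{T_A}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $I$ is perfect and has zero center. By Lemma \ref{zero} we may assume that $T=T_A$ has no zero weight in $I$. Put
$$
L'=A+I_p,\qquad B'=B\cap L',\qquad T'=T_{B'} .
$$
These are restricted subalgebras, and $L'=A+B'$. Since $I_p/I$ is central in $L'/I$, the algebra $L'/I$ is nilpotent. So $T$ and $T'$ act trivially on it. Write $L'=M\oplus V$, where $M$ is the centralizer of $T'$ in $L'$ and $V=[T',L']\subseteq I$. The projection $\pi\colon L'\to V$ commutes with $\ad B'$.

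Choose $u\in T$ on which no weight of $I$ vanishes. Then $I=[L',u]=[B',u]$. Applying $\pi$, we obtain
\begin{equation}\label{open1}
V=[B',\pi(u)] .
\end{equation}
By Lemma \ref{orbit}, the weights $\mu_1,\dots,\mu_l$ of $T'$ in $V$ are linearly independent. Denote their weight spaces by $V_1,\dots,V_l$.

The subalgebra $J\subseteq I$ generated by $V$ is an ideal of $L'$, and $L'/J_p$ is solvable by Lemma \ref{nil}. As $I$ is perfect, $I\subseteq J_p$, and then $I=[I,I]\subseteq J$. So $V$ generates $I$.

By linear independence, $\mu_a+\mu_b$ can be a weight of $L'$ only if $a=b$ and $p=2$. If $p>2$, it follows that $I=V$ is abelian, which is false. Hence $p=2$, and $I$ is the sum of the pairwise commuting subalgebras $V_a+[V_a,V_a]$. This sum is direct because $I$ has zero center. The summands are therefore perfect ideals of $I$, and a perfect ideal is invariant under all derivations. The minimality of $I$ gives $l=1$.

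A derivation of $I$ is determined by its restriction to $V$. So $T'=Ks$, where $s$ is toral and is the identity on $V$, and $V=[s,I]$. A derivation commuting with $B'$ preserves $V$. Thus (\ref{open1}) and Lemma \ref{orbit}(ii) imply:
\begin{equation}\label{commutant}
\text{every semisimple derivation of $I$ commuting with $B'$ lies in $Ks$.}
\end{equation}
In particular $T_B=Ks$, which proves (i).

Next, $T\cap M=0$. Indeed, if $t\in T\cap M$, then $[t,L']=[t,B']\subseteq M$. So $[t,L']$ generates an ideal $J'$ of $L'$ lying in $M$. We have $[J',V]\subseteq M\cap V=0$, whence $J'=0$ and $t=0$.

It follows that in the decomposition $M=(A\cap M)+B'$ the tori of both summands act trivially on $M$. By Lemma \ref{zero}, $M$ is nilpotent, and (\ref{commutant}) gives $T_M=Ks$.

Let $t\in T$ be a nonzero toral element. Write $t=y+v$, where $y\in M$ and $v=[s,t]\in V$. Then $v\ne0$. In the equality $t=t^2=y^2+v^2+[y,v]$, the first two terms on the right lie in $M$ and the last one lies in $V$. Hence $[y,v]=v$. The semisimple part of $y$ lies in $Ks$, so it must be $s$ itself. Therefore
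$$
(t+s)^2=t+s+[t,s]=y+s
$$
is nilpotent. This proves (ii).

As operators on $I$, the elements $t$ and $s$ are idempotents, and $sI=V$. A vector in the image of one of them and in the kernel of the other is fixed by $t+s$, and so is zero. Thus $t$ maps $V$ bijectively onto $tI$. But $V=[s,L']=[s,A]$, and $t$ commutes with $A$. Consequently,
\begin{equation}\label{open2}
tI=[A,v],\qquad v=[t,s]\in tI,\qquad \dim tI=\dim V .
\end{equation}

Let $n=\dim T$. The toral elements of $T$ form an $n$-dimensional space over $\mathbb F_2$, and we regard the weights of $T$ as linear forms $\lambda$ on this space. Let $d(\lambda)$ be the multiplicity of $\lambda$ in $I$. By (\ref{open2}),
$$
\sum_\lambda(-1)^{\lambda(t)}d(\lambda)=\dim I-2\dim V
$$
for every toral $t\ne0$. By the orthogonality of characters, $d(\lambda)$ is the same for all $\lambda\ne0$. As $d(0)=0$, every nonzero form is a weight.

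For a fixed $t\ne0$, the $A$-module $tI$ therefore has $2^{n-1}$ weights. They are linearly independent by (\ref{open2}) and Lemma \ref{orbit}. Hence $2^{n-1}\le n$, that is, $n\le2$. If $n=1$, then $I$ is a single weight space and $[I,I]\subseteq I^T=0$. So $n=2$.
\end{proof}

\begin{lemma}\label{three}
Let $p=2$, and let $G=G_1\oplus G_2\oplus G_3$ be a simple Lie algebra with $[G_i,G_i]=0$ and $[G_i,G_j]\subseteq G_k$. Then each $G_i$ is one-dimensional.
\end{lemma}

\begin{proof}
Since $G$ is perfect, $[G_i,G_j]=G_k$, and all components are nonzero. We repeatedly use that inner derivations by elements of the same component commute.

Fix $x,x'\in G_1$. Let $\kappa$ be an eigenvalue of $\ad x\ad x'$ on $G_2+G_3$, and consider the operator $E=\ad x\ad x'-\kappa$ on this space. It preserves $G_2$ and $G_3$ and commutes with $\ad G_1$. For $y\in G_2$ and $z\in G_3$ we have
$$
[z,[[x,y],x']]=[[x,y],[x',z]]=[y,[[x',z],x]] ,
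$$
so $[Ey,z]=[y,Ez]$. For $y'\in G_2$,
$$
E[y',[y,z]]=E[y,[y',z]]=[Ey,[y',z]]=[y',[Ey,z]] .
$$
In the same way, $E[z',[y,z]]=[z',[y,Ez]]$ for $z'\in G_3$.

Hence, if $Ey=0$ or $Ez=0$, then $[G_2+G_3,[y,z]]\subseteq\Ker E$. This shows that $\Ker E+[\Ker E,G_2+G_3]$ is a nonzero ideal of $G$. Its second term lies in $G_1$, so $E=0$.

Thus $\ad x\ad x'$ acts on $G_2+G_3$ as a scalar $\kappa(x,x')$. Since $[G_1,[G_1,G_2]]=G_2$, we can choose $x,x'$ with $\kappa(x,x')\ne0$. For $x''\in G_1$, computing $\ad x\ad x'\ad x''$ in two ways gives
$$
\kappa(x,x')\ad x''=\kappa(x,x'')\ad x'
$$
on $G_2+G_3$, and both sides vanish on $G_1$. So $G_1=Kx'$. The other components are treated likewise.
\end{proof}

Let us recall the structure of $\Der S$. The derivation $t_i=(\ad x_i)^2$ kills $x_i$ and fixes $x_j$ and $x_k$. The $t_i$ span a two-dimensional torus $\mathfrak t$, which consists of all the derivations diagonal in our basis. Since $[t_i,\delta]=\ad[x_i,\delta x_i]$ for $\delta\in\Der S$, derivations of nonzero weight are inner, and $\Der S=\mathfrak t\oplus S$. Put
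$$
b_i=t_i+x_i,\qquad h=x_1+x_2+x_3=b_1+b_2+b_3 .
$$
Then $[b_i,b_j]=h$ and $[h,b_i]=0$, so the $b_i$ span a three-dimensional nilpotent subalgebra $\mathfrak h$. As $\ad h$ has rank $2$ on $S$, this subalgebra is the whole centralizer of $h$. We have $\Der S=\mathfrak t\oplus\mathfrak h$ as vector spaces.

We also need Block's theorem \cite{B}: a nonabelian minimal ideal of a Lie algebra is isomorphic to $G\otimes O_m$ with $G$ simple, its centroid is $O_m$, and its derivation algebra is $\Der G\otimes O_m+1\otimes W_m$.

\begin{lemma}\label{normal}
In the situation of Lemma \ref{tori}, $I$ can be identified with $S\otimes O_m$ in such a way that
$$
A\subseteq\mathfrak t\otimes O_m+1\otimes W_m,\qquad
B\subseteq\mathfrak h\otimes O_m+1\otimes W_m ,
$$
and $L$ acts on $O_m$ by nilpotent derivations.
\end{lemma}

\begin{proof}
By Lemma \ref{tori}, the weight decomposition with respect to $T=T_A$ has the form $I=I_1\oplus I_2\oplus I_3$, where $[I_i,I_i]=0$ and $[I_i,I_j]=I_k$. Let $\tau_i\in T$ be the toral element which is zero on $I_i$ and the identity on $I_j+I_k$. Let $O\simeq O_m$ be the centroid of $I$, and $\mathfrak m$ its maximal ideal.

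If $f\in O$ has the same weight as $I_i$, then $fI_i\subseteq I^T=0$. So $fI_k=[fI_i,I_j]=0$, similarly $fI_j=0$, and $f=0$. Hence $T$ acts trivially on $O$, and the $I_i$ are $O$-modules. Lemma \ref{three}, applied to the simple algebra $I/\mathfrak mI$, shows that they are free of rank one.

Now $A$ acts nilpotently on $O$, and $I_p$ acts trivially. So the toral element $s\in A+I_p$ acts trivially on $O$. By Lemma \ref{zero}, the whole of $L$ acts nilpotently on $O$.

Decompose $s=s_0+s_1+s_2+s_3$ by weights. Here $s_i\in I_i$ for $i\ge1$, because $[T,s]\subseteq I$. The component $s_0$ is an $O$-linear derivation of weight zero. So it acts on $I_i$ as multiplication by some $\sigma_i\in O$, and $\sigma_1+\sigma_2+\sigma_3=0$. The nilpotent operator $(\tau_i+s)^2=\tau_i+s_0+s_i$ acts on $I_i$ as $\sigma_i$, whence $\sigma_i\in\mathfrak m$. Comparing components of nonzero weight in $s^2=s$, we get
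\begin{equation}\label{constants}
[s_i,s_j]=(1+\sigma_k)s_k .
\end{equation}
If one of $s_1,s_2,s_3$ were in $\mathfrak mI$, then by (\ref{constants}) all three would be. The nonzero $O$-linear idempotent $s$ would then map $I$ into $\mathfrak mI$, which is impossible. So $I_i=Os_i$.

By (\ref{constants}), $(\ad s_i)^2$ acts on $I_j$ as multiplication by $f=(1+\sigma_j)(1+\sigma_k)$. Any $\partial\in\Der O$ is induced by a derivation $\delta$ of $I$. As $T$ acts trivially on $O$, we may replace $\delta$ by its component of weight zero. Then $\delta s_i\in I_i$, so
$$
[\delta,(\ad s_i)^2]=\ad[\delta s_i,s_i]=0 ,
$$
and therefore $\partial f=0$. Thus $f$ is a constant, necessarily $1$. This holds for all $j\ne k$, so $\sigma_1=\sigma_2=\sigma_3$. Since their sum is zero, they all vanish.

Hence $s_1,s_2,s_3$ span a copy of $S$, and $I=S\otimes O$. Under this identification $T_A=\mathfrak t\otimes1$ and $s=h\otimes1$. The two inclusions say that $A$ commutes with $T_A$ and $B$ commutes with $s$.
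\end{proof}

\begin{proof}[Proof of part {\rm(i)} of the Theorem]
Let $L=A+B$ be semisimple, with minimal ideals $I^{(1)},\dots,I^{(r)}$. Then $L$ embeds in $\bigoplus_j\Der I^{(j)}$. Apply Lemmas \ref{tori} and \ref{normal} to the $p$-closure of the image of $L$ in each summand. We get $p=2$ and the inclusions in (\ref{main}), where $D_j$ is the image of $L$ in $W_{m_j}$.

Moreover, $A\subseteq X+D$ and $B\subseteq Y+D$, where $X=\bigoplus X_j$, $Y=\bigoplus Y_j$, and $X_j,Y_j$ are $\mathfrak t\otimes O_{m_j}$ and $\mathfrak h\otimes O_{m_j}$ in one order or the other. As $\mathfrak D=X\oplus Y\oplus D$, the $X$- and $Y$-components of any element of $L$ lie in $L+D$. For $f\in O_{m_j}$, the components of $x_i\otimes f\in L$ are $t_i\otimes f$ and $b_i\otimes f$. Such elements span $X+Y$, so $L+D=\mathfrak D$.

Conversely, suppose that (\ref{main}) holds. Put
$$
A=L\cap\Bigl(\bigoplus_j\mathfrak t\otimes O_{m_j}+D\Bigr),\qquad
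B=L\cap\Bigl(\bigoplus_j\mathfrak h\otimes O_{m_j}+D\Bigr).
$$
Each algebra in parentheses is the sum of a nilpotent ideal and the subalgebra $D$, which acts nilpotently. So $A$ and $B$ are nilpotent. Clearly $L=A+\bigoplus_jS\otimes O_{m_j}$. Given $f\in O_{m_j}$, there is $d\in D$ such that $a=t_i\otimes f+d$ lies in $L$, and hence in $A$. Then $x_i\otimes f+a=b_i\otimes f+d$ lies in $B$. Thus $L=A+B$.
\end{proof}

For part (ii) we need a companion to Lemma \ref{tori} for abelian minimal ideals. The solvable case was studied by Panyukov in \cite{P2}, where sums of two Cartan subalgebras are characterized. The following lemma may overlap with that work, and we claim no priority for it.

\begin{lemma}\label{affine}
Let $Q\subseteq gl(V)$ be an irreducible Lie algebra. Suppose that the semidirect sum $L=V+Q$ is a sum of nilpotent subalgebras $A$ and $B$. Then either $Q$ is nilpotent, or one of $A$, $B$ acts nilpotently on $V$. In both cases $L$ is solvable.
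\end{lemma}

\begin{proof}
We may assume that $Q\ne0$. Let $L$ act on $\widehat V=V\oplus Kw_0$ by $(v+q)w_0=v$ and $(v+q)v'=qv'$ for $v'\in V$. Replace $L$, $Q$, $A$, $B$ by their $p$-closures. Bars will denote images in $Q$.

By Lemma \ref{zero} we may assume that $V^{T_A}=0$. Then $\widehat V^{T_A}$ is spanned by a vector $w\notin V$, and $Aw=0$. Put $B'=B\cap(A+V)$. Since $A+V=A+B'$, we have $B'w=V$. Project this equality onto $V'=T_B\widehat V\subseteq V$ along $\widehat V^{T_B}$. We get $B'w'=V'$ for some $w'\in V'$.

If $V'=0$, then $B$ acts nilpotently on $\widehat V$, and hence on $L$. So $L$ is solvable by Lemma \ref{nil}.

Let $V'\ne0$. The image of $T_{B'}$ consists of semisimple elements of $\overline A\cap\overline B$. These are central in $Q=\overline A+\overline B$, and so are scalars. By Lemma \ref{orbit}(i), they are not all zero. As $T_{B'}\subseteq T_B$, it follows that $V'=V$. The images of $T_A$ and $T_B$ commute with $\overline{B'}\subseteq\overline A\cap\overline B$, so by Lemma \ref{orbit}(ii) they too consist of scalars. Thus $T_A$ and $T_B$ annihilate $L/V$, and $Q$ is nilpotent by Lemma \ref{zero}.
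\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of the Theorem and of the Corollary]
Let $M$ be a maximal subalgebra of $L$, and $C$ the largest ideal of $L$ contained in $M$. If $L/C$ is semisimple, then $R\subseteq C$. Otherwise $L/C$ has an abelian minimal ideal $V$. It is complemented by $M/C$, which acts on $V$ faithfully and irreducibly. By Lemma \ref{affine}, $L/C$ is solvable, so $P\subseteq C$.

Hence $P\cap R$ lies in every maximal subalgebra, that is, in the Frattini ideal $\Phi$. This ideal is nilpotent: for $x\in\Phi$, the Fitting null component of $\ad x$ is a subalgebra which supplements $\Phi$, and so equals $L$.

If $L$ is solvable, there is nothing more to prove. Otherwise $L/R$ has the form (\ref{main}). Its socle $\bigoplus_jS\otimes O_{m_j}$ is perfect. The quotient by the socle embeds in the nilpotent algebra $\bigoplus_j\mathfrak t\otimes O_{m_j}+D$. So the socle equals $(P+R)/R\simeq P/(P\cap R)$, and the Theorem is proved.

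The condition $L/R+D=\mathfrak D$ shows that this nilpotent quotient has dimension at least $2\sum_j2^{m_j}$. Hence $L\ne[L,L]$. If the socle is simple, then $r=1$ and $m_1=0$, so the same condition gives $L/R=\Der S$.

Finally, $S\otimes O_m$ is an extension of $S$ by a nilpotent ideal. So $L$ has a chain of subalgebras, each an ideal in the previous one, whose factors are solvable or isomorphic to $S$. A simple section of $L$ is a section of one of these factors, and is therefore isomorphic to $S$.
\end{proof}

\begin{remark}
The intersection $P\cap R$ need not be zero, as the algebra $\Der S\otimes O_1$ shows. The statement $L\ne[L,L]$, and solvability for $p>2$, hold over an arbitrary field of characteristic $p$, by extension of scalars.
\end{remark}

We finish with the converse problem. The note \cite{Z1} ends with an example of a solvable algebra which is not a sum of two nilpotent subalgebras, and asks for a description of those which are. Up to embedding, there turns out to be no restriction. The construction is a finite-dimensional form of the Kaluzhnin--Krasner embedding into a wreath product (cf.\ \cite{PRS}).

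\begin{proposition}
A Lie algebra is solvable if and only if it embeds in a Lie algebra $G=A+B$, where $A$ is a nilpotent subalgebra and $B$ is a subalgebra acting nilpotently on $G$.
\end{proposition}

\begin{proof}
Such an algebra $G$ is solvable, by Lemma \ref{nil} applied to the $p$-closure of $\ad G$.

For the converse, use induction on the dimension of a solvable algebra $L$. Write $L=L'+Kx$, where $L'$ is an ideal of codimension one, and embed $L'$ in an algebra $G'=A'+B'$ of the required kind. Let $\delta_s+\delta_n$ be the Jordan decomposition of $\ad x$ on $L'$. Both parts are derivations.

Let $\Gamma$ be the finite additive subgroup of $K$ generated by the eigenvalues of $\delta_s$. The group algebra $K[\Gamma]$, with basis $e^\gamma$, has nilpotent augmentation ideal $\mathfrak n$ and a derivation $\partial_s\colon e^\gamma\mapsto\gamma e^\gamma$. Choose $l$ with $\delta_n^{p^l}=0$. Let $O$ be the divided power algebra with basis $z^{(j)}$, $0\le j<p^l$, and derivation $\partial_n\colon z^{(j)}\mapsto z^{(j-1)}$. Form the semidirect sum
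$$
G=G'\otimes O\otimes K[\Gamma]+\langle\partial_s,\partial_n\rangle ,
$$
where the last term is regarded as a two-dimensional abelian algebra. By the Leibniz formula, the assignment
$$
x\mapsto\partial_s+\partial_n,\qquad
y\mapsto\sum_j\delta_n^j(y)\otimes z^{(j)}\otimes e^\gamma\quad(y\in L',\ \delta_sy=\gamma y)
$$
is an embedding of $L$ in $G$. Put
$$
A=A'\otimes O\otimes1+\langle\partial_s,\partial_n\rangle,\qquad
B=B'\otimes O\otimes1+G'\otimes O\otimes\mathfrak n .
$$
Then $G=A+B$. The algebra $A$ is nilpotent, since $\partial_s$ is central in it and $\partial_n$ acts nilpotently. The algebra $B$ maps $G$ into $G'\otimes O\otimes K[\Gamma]$, and acts nilpotently on each quotient $G'\otimes O\otimes\mathfrak n^j/\mathfrak n^{j+1}$.
\end{proof}

So for $p>2$, the subalgebras of sums of two nilpotent algebras are exactly the solvable algebras. In particular, the nilpotent length of such sums is unbounded, whereas in characteristic zero their derived algebra is nilpotent. We do not have an intrinsic criterion for a given solvable algebra to be such a sum itself; Lemma \ref{affine} gives a necessary condition on its primitive quotients.

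\renewcommand{\refname}{Literature cited}
\end{document}
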